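# Larger sets with big pieces, a Poincaré inequality, and almost no added measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krandel and Schul proved that a set with big pieces of big pieces of a class $\mathcal F$ lies in an Ahlfors regular set with big pieces of $\mathcal F$. We show that the added part can have arbitrarily small measure at every scale around every point of the original set. If the members of $\mathcal F$ support a Poincaré inequality, the larger set can be made to support it too. In particular, every uniformly rectifiable subset of $\mathbb R^n$ lies in a regular subset of the same $\mathbb R^n$ with big pieces of Lipschitz graphs and a $(1,1)$-Poincaré inequality. This removes the extra dimension from a theorem of Hyde, Villa and Violo, which we also extend to metric spaces.

## 1. Introduction

Fix $k>0$ and write $\mu=\mathcal H^k$. A closed subset $G$ of a metric space $X$, with more than one point, is *regular* if
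$$C^{-1}r^k\le \mu(G\cap B(x,r))\le Cr^k\qquad(x\in G,\ 0<r\le 2\operatorname{diam}G).$$
Let $\mathcal F$ be a class of uniformly regular sets. A regular set $E$ is in $\mathrm{BP}(\mathcal F)$ if there is $\theta>0$ such that, for all $x\in E$ and $0<r\le \operatorname{diam}E$, some $G\in\mathcal F$ has $\mu(E\cap G\cap B(x,r))\ge\theta r^k$. The iterates $\mathrm{BP}^j(\mathcal F)$ are defined with fixed constants at each level. LG denotes a class of $k$-dimensional Lipschitz graphs with bounded Lipschitz constants.

A regular set $G$ *supports a $p$-PI* (a weak $(1,p)$-Poincaré inequality), $1\le p<\infty$, if there are $C,\lambda_0\ge1$ such that
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Cr\Big(\frac1{\mu(\lambda_0B)}\int_{\lambda_0B}(\operatorname{Lip}f)^p\,d\mu\Big)^{1/p}$$
for all balls $B=B(x,r)$ of $G$ and all Lipschitz $f:G\to\mathbb R$. Here $f_B$ is the mean and $\operatorname{Lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. For complete $G$ this is equivalent to the usual formulation with upper gradients [Ke, Theorem 2].

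### Previous results

* Krandel and Schul [KS] proved that, in any metric space, each $E\in\mathrm{BP}^2(\mathcal F)$ lies in a regular set $F\in\mathrm{BP}(\mathcal F)$. Consequently $\mathrm{BP}^j$ stabilizes at $j=2$.
* Uniformly rectifiable (UR) subsets of $\mathbb R^n$ are in $\mathrm{BP}^2(\mathrm{LG})$, by David–Semmes [DS] and Azzam–Schul [AS]; see also [B+]. By an example of Hrycak they need not be in $\mathrm{BP}(\mathrm{LG})$.
* Azzam [Az] proved that for $n>k\ge2$, regular subsets of $\mathbb R^n$ supporting a $k$-PI are UR.
* Hyde, Villa and Violo [HVV] recently proved that each bounded UR set in $\mathbb R^n$ lies in a regular subset of $\mathbb R^{n+1}$ supporting a $1$-PI.

### New results

The first theorem strengthens [KS] in its full generality.

**Theorem A.** *Let $E\in\mathrm{BP}^j(\mathcal F)$ in a metric space $X$, with $j\geq 1$, and let $0<\varepsilon<1$. There is a regular set $F\in\mathrm{BP}(\mathcal F)$ with $E\subset F\subset X$ and*
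$$\mu\big((F\setminus E)\cap B(x,r)\big)\le\varepsilon r^k\qquad\text{for all }x\in E,\ r>0.\tag{1}$$
*Moreover, for each $B=B(y,r)$ with $y\in F$ and $r\le\operatorname{diam}F$, some $G\in\mathcal F$ satisfies*
$$c\,\varepsilon r^k\le\mu(F\cap G\cap B)\le\mu(F\cap B)\le Cr^k,$$
*where $c,C>0$ do not depend on $\varepsilon$.*

The main result is the following.

**Theorem B.** *Assume in addition that $k\ge1$, that $X$ is complete, and that the members of $\mathcal F$ support a $p$-PI with uniform constants. In each of the two settings below there is a regular set $F$, with $E\subset F\subset\widetilde X$, such that:*

1. *$F$ supports a $p$-PI;*
2. *$F\in\mathrm{BP}(\mathcal F\cup\mathcal L)$;*
3. *if $k>1$, then $F$ satisfies (1).*

*Setting (a): $\widetilde X=X=\mathbb R^n$, $k\le n-1$ is an integer, and $\mathcal L$ is the class of $k$-planes.*

*Setting (b): $X$ is arbitrary and $L$ is any given compact $k$-regular space supporting a $p$-PI. Here $\widetilde X$ is a suitable Banach space containing $X$ isometrically, and $\mathcal L$ consists of uniformly bi-Lipschitz images of rescaled copies of $L$.*

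*All constants depend only on $\varepsilon$, the constants in the hypotheses, and $n$ or $L$.*

A space $L$ exists for every real $k\ge1$: take a cube or a Laakso space [La], both of which support a $1$-PI.

**Corollary C.** *Let $1\le k<n$. Every $k$-dimensional UR set $E\subset\mathbb R^n$, bounded or not, lies in a regular set $F\subset\mathbb R^n$ that has big pieces of Lipschitz graphs and supports a $1$-PI. If $k\ge2$, one can also require (1).*

**Corollary D.** *Let $E$ be a complete $k$-regular metric space, $k\ge1$. Then $E$ embeds isometrically in a complete $k$-regular space $F$ supporting a $p$-PI if and only if $E$ has big pieces of bi-Lipschitz images of subsets of such spaces, with uniform constants. If $E$ is a UR metric space in the sense of [BHS], then $F$ can be taken to be UR and to support a $1$-PI. If $k>1$, one can also require (1).*

**Sharpness.** The factor $\varepsilon$ in the lower bound of Theorem A is optimal whenever $F\ne E$. Indeed, if $y\in F\setminus E$ and $r=\operatorname{dist}(y,E)$, then (1) gives $\mu(F\cap B(y,r))\le3^k\varepsilon r^k$.

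The restriction $k>1$ in Theorem B(3) is necessary. A Poincaré inequality forces connectedness, and any connected $F$ containing $E=[0,1]\cup[2,3]$ has $\mathcal H^1((F\setminus E)\cap B(0,2))\ge1$. Enlarging $X$ in setting (b) is also necessary, since $X$ might equal a disconnected $E$.

**Method.** Section 2 is a variant of the construction in [KS]. We then attach to $E$ a Carleson family of Whitney-type cells, prove a discrete Poincaré inequality by absorption, and realize the cells as thin $k$-dimensional sets. The idea of attaching a Whitney-type graph to obtain a Poincaré inequality comes from Eriksson-Bique [EB], where the attached part is one-dimensional. Dyadic skeleta are also used in [HVV].

**Notation.** Balls are open and have finite radii. Implicit constants depend only on the data, unless a subscript shows otherwise. Put $\delta(y)=\operatorname{dist}(y,E)$.

For each power of two $s\le\operatorname{diam}E$, fix a maximal $s$-separated set $\mathcal N_s\subset E$. The balls $B(x,s)$ with $x\in\mathcal N_s$, indexed by centre and radius, are the *net balls*. A family $\{B(x_i,r_i)\}$ of net balls is *Carleson*, with norm at most $N$, if
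$$\sum_{x_i\in B(x,R),\ r_i\le R}r_i^k\le NR^k\qquad(x\in E,\ R>0).$$

## 2. Atlases

Versions of the first lemma appear in [KS] and [B+].

**Lemma 2.1.** *Let $G$ be regular, $x\in G$ and $0<s\lesssim\operatorname{diam}G$. There is a closed set $\Gamma$ with $G\cap B(x,s)\subset\Gamma\subset G\cap\overline B(x,2s)$ and the following property. For $y\in\Gamma$ and $0<t\le s$ there is $y'\in\Gamma$ with*
$$G\cap B(y',t/8)\subset\Gamma\cap B(y,t).$$
*In particular $\Gamma$ is regular and $\operatorname{diam}\Gamma\approx s$.*

*Proof.* Let $A_0=\{x\}$ and $A_{i+1}=G\cap\bigcup_{z\in A_i}B(z,2^{-i}s)$. Let $\Gamma$ be the closure of $\bigcup A_i$. Then $\operatorname{dist}(y,A_i)\le2^{1-i}s$ for $y\in\Gamma$. Choose $i$ with $t/8<2^{-i}s\le t/4$, and $y'\in A_i$ with $d(y,y')<3t/4$. ∎

We call $\Gamma$ a *patch* of $G$ of size $s$. An *atlas* for a regular set $E$ over $\mathcal F$ is a countable family of patches $\Gamma_T$, of size $r_T$, of sets $G_T\in\mathcal F$, such that for some $c_0>0$:

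* **(A1)** $\operatorname{dist}(\Gamma_T,E)\lesssim r_T\lesssim\min(\operatorname{diam}G_T,\operatorname{diam}E)$.
* **(A2)** $\operatorname{dist}(\Gamma_S,\Gamma_T)\ge\min(r_S,r_T)$ for $S\ne T$.
* **(A3)** If $x\in E$ and $r\le\operatorname{diam}E$, then some $\Gamma_T$ with $r_T\ge c_0r$ meets $B(x,r)$.
* **(A4)** $\sum_{\Gamma_T\subset B(x,r)}r_T^k\lesssim r^k$ for every ball $B(x,r)$.

Given an atlas, put $Y=E\cup\bigcup_T\Gamma_T$.

**Lemma 2.2.** *The set $Y$ is regular and $\operatorname{diam}Y\lesssim\operatorname{diam}E$. Every ball $B(y,r)$ with $y\in Y$ and $r\le\operatorname{diam}Y$ contains a set $G_T\cap B(y',cr)\subset\Gamma_T$ with $y'\in\Gamma_T$ and $r_T\gtrsim r$.*

*Proof.* The diameter bound follows from (A1). Consider a convergent sequence in $\bigcup\Gamma_T$. If the sizes of the corresponding patches tend to $0$ along a subsequence, the limit is in $E$. Otherwise, by (A2), the sequence eventually stays in one patch. So $Y$ is closed.

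A ball $B(x,r)$ meets at most one patch of size at least $2r$. The other patches meeting it lie in $B(x,9r)$. Thus (A4) gives upper regularity.

The ball $B(y,r/2)$ meets a patch of size $\gtrsim r$. This follows from (A1) if $\delta(y)\ge r/4$, and from (A3) otherwise. Lemma 2.1 now gives the last assertion, and hence lower regularity. ∎

**Lemma 2.3.** *Every $E\in\mathrm{BP}^j(\mathcal F)$ has an atlas over $\mathcal F$.*

*Proof.* Let $j=1$. For each net ball $B=B(x,r)$ choose $G_B\in\mathcal F$ with $\mu(E\cap G_B\cap\frac12B)\gtrsim r^k$. Then $\operatorname{diam}G_B\gtrsim r$. Let $\Gamma_B$ be a patch of $G_B$ of size $r$ centred at a point of this intersection. Then $\Gamma_B\subset3B$ and $\mu(E\cap\Gamma_B)\gtrsim r^k$.

Fix $o\in E$, and call $B$ *admissible* if $d(x,o)\ge16r$. Well-order the admissible balls so that $\lfloor\log_2(d(x,o)/r)\rfloor$ is nondecreasing. Going through them in order, select $B$ unless an earlier selected ball $B'=B(x',r')$ has $\operatorname{dist}(\Gamma_B,\Gamma_{B'})<\min(r,r')$. The selected patches satisfy (A1) and (A2). They satisfy (A4) because the sets $E\cap\Gamma_B$ are disjoint.

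If $B$ is rejected because of $B'$, then $d(x,x')\le7\max(r,r')$. By admissibility, $d(x,o)$ and $d(x',o)$ differ by a factor at most $2$, and the ordering gives $r'\ge r/4$. Thus, for every admissible $B$, a selected patch of size at least $r/4$ meets $4B$.

Now let $z\in E$ and $R\le\operatorname{diam}E$. By regularity, $E\cap B(z,R/2)$ contains a point at distance $\gtrsim R$ from $o$. So $B(z,R)$ contains $4B$ for an admissible $B$ of radius $\approx R$. This proves (A3).

Let $j\ge2$. By the first case, $E$ has an atlas over $\mathrm{BP}^{j-1}(\mathcal F)$. Applying the big-pieces property of $G_T$ in the balls given by Lemma 2.2 shows that $Y\in\mathrm{BP}^{j-1}(\mathcal F)$. By induction, $Y$ has an atlas over $\mathcal F$. Its patches with $\operatorname{dist}(\Gamma_T,E)\le r_T/c_0$ form an atlas for $E$. ∎

Fix an atlas for $E$. For $0<\eta<1$, call a net ball $B=B(x,r)$ *$\eta$-good* if some $G\in\mathcal F$ satisfies
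$$\operatorname{diam}G\ge r,\qquad G\cap\eta^{-1}B\subset Y,\qquad \operatorname{dist}(z,G)<\eta r\ \text{ for all }z\in E\cap4B.$$
Otherwise $B$ is *$\eta$-bad*.

**Lemma 2.4.** *The $\eta$-bad balls are Carleson, with norm $\lesssim_\eta1$.*

*Proof.* Choose $M\ge10$ so that $r_T>Mr$ implies $\operatorname{diam}G_T\ge r$. Discard the balls $B$ for which $5B$ meets a patch with $c_0\eta r\le r_T\le Mr$. Each patch accounts for $\lesssim_\eta1$ such balls, so they are Carleson by (A4).

Let $B$ be a remaining ball. By (A3), each $z\in E\cap4B$ is within $\eta r$ of a patch of size greater than $Mr$. By (A2), this is the same patch $\Gamma_T$ for all $z$. So if $B$ is bad, then $G_T\setminus\Gamma_T$ meets $\eta^{-1}B$.

Lemma 2.1 gives $y'\in\Gamma_T$ with $G_T\cap B(y',r/8)\subset\Gamma_T\cap2B$. The set $H_B=G_T\cap B(y',r/16)\subset Y\cap2B$ has measure $\gtrsim r^k$, and on it
$$r/16\le\operatorname{dist}(\cdot,G_T\setminus\Gamma_T)\le3r/\eta.$$
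Since patches are disjoint, a point of $H_B$ determines $T$, and then determines $r$ up to a factor depending on $\eta$. The sets $H_B$ therefore have overlap $\lesssim_\eta1$. Upper regularity of $Y$ finishes the proof. ∎

## 3. Proof of Theorem A

Take an atlas for $E$ and let $0<\tau\le1/100$. For each $T$, choose a maximal set $Z_T\subset\Gamma_T\setminus E$ for which the balls $B(z,\delta(z)/10)$ are disjoint. By (A1), $\delta(z)\lesssim r_T$. For $z\in Z_T$, let $\Gamma_z$ be a patch of the regular set $\Gamma_T$, centred at $z$, of size $\tau\delta(z)$. Put
$$F=E\cup\bigcup_T\bigcup_{z\in Z_T}\Gamma_z\subset Y.$$

The sets $\Gamma_T\cap B(z,\delta(z)/10)$ are disjoint as $T$ and $z$ vary, and have measure $\approx\delta(z)^k$. Hence, for $x\in E$,
$$\sum_{\Gamma_z\cap B(x,r)\ne\emptyset}\delta(z)^k\lesssim\mu(Y\cap B(x,3r))\lesssim r^k.$$
It follows that the $\Gamma_z$ are locally finite off $E$, so $F$ is closed. It also follows that $\mu((F\setminus E)\cap B(x,r))\lesssim\tau^kr^k$. Thus (1) holds for a choice of $\tau$ with $\tau^k\approx\varepsilon$. Upper regularity is inherited from $Y$.

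Let $y\in F$ and $r\le\operatorname{diam}F$. If $r\le4\delta(y)$, then $y$ lies in some $\Gamma_z\subset G_T$ with $\delta(z)\approx\delta(y)$, and $\mu(\Gamma_z\cap B(y,r))\gtrsim\tau^kr^k$.

Otherwise $B(y,r)\supset B(x,4R)$ for some $x\in E$ and some $R\le\operatorname{diam}E$ with $R\approx r$. By (A3), some $T$ has $\mu(\Gamma_T\cap B(x,2R))\gtrsim R^k$. By maximality, each $w\in\Gamma_T\cap B(x,2R)\setminus E$ has some $z\in Z_T$ with $d(w,z)<(\delta(w)+\delta(z))/10$. Then $w\in B(z,\delta(z))$ and $\Gamma_z\subset B(x,4R)$. Since $\mu(\Gamma_z)\gtrsim\tau^k\mu(\Gamma_T\cap B(z,\delta(z)))$ and the $\Gamma_z$ are disjoint,
$$\mu(F\cap G_T\cap B(y,r))\gtrsim\tau^kr^k.$$
This gives both lower regularity and big pieces. ∎

## 4. Cells

From now on $k\ge1$. Fix $E$, an atlas, and the set $Y$.

Consider a countable graph whose vertices $W$, called *cells*, have sizes $\ell_W>0$ and base points $x_W\in E$. Write $W\sim W'$ for adjacency. Suppose we are also given a relation "$W$ is *at* $B$" between cells and net balls.

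An *$s$-route* is a finite sequence of distinct terms, each a cell or a point of $\mathcal N_s$. Any two consecutive terms must be either adjacent cells, or a point $y$ and a cell at $B(y,s)$, in either order.

We call this structure a *cell system* if the following hold, with constants $c>0$ and $\Lambda\ge4$.

* **(W1)** Each cell is at some net ball. Each net ball has at least one and boundedly many cells at it. If $W$ is at $B(x,r)$, then $\ell_W\approx r$ and $d(x_W,x)\lesssim r$. If $W\sim W'$, then $\ell_W\approx\ell_{W'}$ and $d(x_W,x_{W'})\lesssim\ell_W$.
* **(W2)** Each $y\in Y\setminus E$ is assigned a cell $W(y)$ with $\ell_{W(y)}\approx\delta(y)$ and $d(y,x_{W(y)})\lesssim\delta(y)$. If $d(y,y')\le c\,\delta(y)$, then $W(y)$ and $W(y')$ are equal or adjacent.
* **(W3)** Let $W$ be at $B=B(x,r)$, and let $s\le r/2$ be a power of two. For each $y\in\mathcal N_s\cap4B$ there is a random $s$-route $\gamma_y$ from $W$ to $y$. Its points and base points lie in $\Lambda B$, its cells have sizes in $[s/\Lambda,\Lambda r]$, and
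$$\sum_{y\in\mathcal N_s\cap4B}\mathbb P(y'\in\gamma_y)\lesssim\log(r/s)\qquad\text{for every }y'\in\mathcal N_s.$$

Routes may pass through points of $E$ because, in codimension one, $E$ can disconnect $\mathbb R^n$.

**Lemma 4.1.** *A cell system exists in every metric space. In setting (a), the cells can be taken to be Whitney cubes.*

*Proof.* **General $X$.** The cells are the net balls, with their radii and centres, and each is at itself only. Two distinct cells are adjacent if their radii differ by a factor at most $2$ and their centres are within $A$ times the larger radius. Here $A$ is a large constant.

Let $W(y)$ be a net ball meeting $E\cap B(y,2\delta(y))$ whose radius is the largest power of two not exceeding $\min(\delta(y),\operatorname{diam}E)$. Then (W1) and (W2) hold.

For (W3), go from $B$ through net balls containing $y$, halving the radius each time and ending at the cell $B(y,s)$. Then step to $y$. No other point of $\mathcal N_s$ is used.

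**Setting (a).** If $E$ is unbounded, put $D=\mathbb R^n$ and $\ell_0=\infty$. Otherwise let $\ell_0$ be the largest power of two not exceeding $\operatorname{diam}E$. In that case let $D$ be a cube of side $\lesssim\ell_0$ that is a union of dyadic cubes of side $\ell_0$ and contains the $(\operatorname{diam}E)$-neighbourhood of $Y$.

The cells are the maximal closed dyadic cubes $W\subset D$ with side $\ell_W\le\ell_0$ and $\operatorname{diam}W\le\operatorname{dist}(W,E)$. They cover $D\setminus E$ and satisfy $\operatorname{dist}(W,E)\approx\ell_W$. Distinct cells are adjacent if they intersect; their sides then differ by a factor at most $4$. Let $x_W$ be a point of $E$ nearest to $W$, and let $W(y)$ be any cell containing $y$.

Say that $W$ is at $B(x,r)$ if $\ell_W\ge r/A$ and $\operatorname{dist}(x,W)\le Ar$, for a large constant $A$. Since $k<n$, a volume count shows that each net ball $B(x,r)$ contains a point with $\delta\gtrsim r$. Properties (W1) and (W2) follow.

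For (W3), choose $z$ uniformly in $W$. The segment $[z,y]\subset D$ is covered by the cells of side at least $s/A$ that meet it, together with the balls $\overline B(y',2s)$, $y'\in\mathcal N_s$, that meet it. This is a finite closed cover of a connected set. So it contains a chain of successively intersecting sets from $W$ to $\overline B(y,2s)$.

Replace each ball by its centre. Between two consecutive centres $y',y''$, insert a cell that is at both $B(y',s)$ and $B(y'',s)$; such a cell exists for large $A$. Erase loops. This gives a route $\gamma_y$ whose net points are within $2s$ of $[z,y]$. There are finitely many possible covers, and we fix one route for each.

If $|y-y'|>4s$ and $y'\in\gamma_y$, then $z$ lies in a cone with vertex $y$ and aperture $\lesssim s/|y-y'|$. Since $W$ has volume $\approx r^n$ and lies in $B(y,Cr)$,
$$\mathbb P(y'\in\gamma_y)\lesssim(s/|y-y'|)^{n-1}.$$
This probability vanishes unless $|y-y'|\lesssim r$. Summing over dyadic annuli about $y'$ and using $k\le n-1$ gives
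$$\sum_y\mathbb P(y'\in\gamma_y)\lesssim\sum_{i\ge0,\ 2^is\lesssim r}2^{ik}2^{-i(n-1)}\lesssim\log(r/s).\qquad∎$$

For a family $\mathcal D$ of cells, put
$$\mathcal D(x,R)=\{W\in\mathcal D:\ x_W\in B(x,R),\ \ell_W\le R\}.$$
Call $\mathcal D$ Carleson, with norm at most $N$, if $\sum_{W\in\mathcal D(x,R)}\ell_W^k\le NR^k$ for all $x\in E$ and $R>0$. By (W1), only boundedly many cells have size comparable to $r$ and base point within $Cr$ of a given point. In particular the graph has bounded degree.

## 5. A discrete Poincaré inequality

Assume that the members of $\mathcal F$ support a $p$-PI with dilation $\lambda_0$, and fix a cell system.

Given a family $\mathcal C$ of cells, a *datum* consists of a Lipschitz function $u:E\to\mathbb R$ and numbers $(b_W)_{W\in\mathcal C}$ with $\sup_W|b_W-u(x_W)|/\ell_W<\infty$. Write $u_B$ for the mean of $u$ on $E\cap B$. For $x\in E$ and $\mathcal D\subset\mathcal C$, define
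$$g_W=\max_{W'\in\mathcal C,\ W'\sim W}\frac{|b_W-b_{W'}|}{\ell_W}\qquad(\max\emptyset=0),$$
$$\mathcal E(x,R)=\int_{E\cap B(x,R)}(\operatorname{Lip}u)^p\,d\mu+\sum_{W\in\mathcal C(x,R)}g_W^p\ell_W^k,\qquad \Phi_\lambda(x,R)=\Big(\frac{\mathcal E(x,\lambda R)}{R^k}\Big)^{1/p},$$
$$\operatorname{Osc}_{\mathcal D}(x,R)=\int_{E\cap B(x,R)}|u-u_{B(x,R)}|\,d\mu+\sum_{W\in\mathcal D(x,R)}\ell_W^k\,|b_W-u_{B(x,R)}|.$$
For $B=B(x,R)$ we also write $\Phi_\lambda(B)$.

**Proposition 5.1.** *There are a Carleson family $\mathcal C$ of cells and $\lambda\ge1$ such that every datum satisfies*
$$\operatorname{Osc}_{\mathcal C}(x,R)\lesssim R^{k+1}\Phi_\lambda(x,R)\qquad(x\in E,\ R>0).$$
*The Carleson norm, $\lambda$ and the implicit constant depend only on the constants in the hypotheses.*

### 5.1. Preliminary estimates

The quantity $\mathcal E(x,R)$ is the mass that a measure on $E\times[0,\infty)$ gives to $B(x,R)\times[0,R]$. Let $B=B(x,r)$ be a net ball and suppose $\lambda s\le r$. Bounded overlap gives
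$$\sum_{y\in\mathcal N_s\cap\Lambda B}\Phi_\lambda(y,s)^q\lesssim_\lambda(r/s)^k\,\Phi_{2\Lambda}(B)^q\tag{2}$$
for $q=p$. The sum has $\lesssim(r/s)^k$ terms, so Hölder's inequality gives (2) for $q=1$ as well.

We shall prove two inequalities for net balls $B=B(x,r)$:
$$\inf_{a\in\mathbb R}\int_{E\cap3B}|u-a|\,d\mu\le Kr^{k+1}\Phi_\lambda(B),\tag{3}$$
$$|b_W-u_B|\le Kr\,\Phi_\lambda(B)\qquad(W\text{ at }B).\tag{4}$$

Suppose (3) holds for all net balls. For $x\in E$ and $R>0$, the set $E\cap B(x,R)$ lies in $3B$ for a net ball $B\ni x$ of radius at most $R$. Hence
$$\inf_a\int_{E\cap B(x,R)}|u-a|\,d\mu\le KR^{k+1}\Phi_{\lambda+1}(x,R).$$
Consequently, if $B',B''\subset B(x,R)$ are centred on $E$ and have radii at least $\beta R$, then
$$|u_{B'}-u_{B''}|\lesssim_\beta KR\,\Phi_{\lambda+1}(x,R).\tag{5}$$
(If both radii exceed $\operatorname{diam}E$, the left side is zero.)

**Lemma 5.2.** *Let $\mathcal D\subset\mathcal C$ have Carleson norm at most $N$, where $N\ge1$. Suppose (3) holds for all net balls and (4) holds for all $W\in\mathcal D$. Then*
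$$\operatorname{Osc}_{\mathcal D}(x,R)\lesssim_\lambda NKR^{k+1}\Phi_{C\lambda}(x,R).$$

*Proof.* The integral term was estimated above. Put $t_i=2^{-i}R$ for $i\ge0$. For $W\in\mathcal D(x,R)$, telescoping with (4) and (5) gives
$$|b_W-u_{B(x,R)}|\lesssim K\sum_{i:\ t_i\ge\ell_W}t_i\,\Phi_{C'\lambda}(x_W,t_i).$$
By Fubini's theorem and the Carleson condition at scale $C'\lambda t_i$,
$$\sum_{W\in\mathcal D(x,R),\ \ell_W\le t_i}\ell_W^k\,\Phi_{C'\lambda}(x_W,t_i)^p\lesssim_\lambda N\,\mathcal E(x,C\lambda R).$$
Since $\sum_{\mathcal D(x,R)}\ell_W^k\le NR^k$, Hölder's inequality bounds the same sum without the exponent $p$ by $C_\lambda NR^k\Phi_{C\lambda}(x,R)$. Multiply by $t_i$ and sum over $i$. ∎

Let $\mathcal C_0=\{W(y):y\in Y\setminus E\}$. This family is Carleson. Indeed, choose one $y$ for each of its cells $W$. The sets $Y\cap B(y,\delta(y)/2)$ have measure $\approx\ell_W^k$, and they have bounded overlap by (W1) and (W2).

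**Lemma 5.3.** *Suppose $\mathcal C\supset\mathcal C_0$. For each datum, $u$ has a Lipschitz extension $U:Y\to\mathbb R$ such that, for $x\in E$ and $R>0$,*
$$\int_{Y\cap B(x,R)}(\operatorname{Lip}U)^p\,d\mu\lesssim\mathcal E(x,C_1R),\qquad\int_{Y\cap B(x,R)}|U-u_{B(x,C_1R)}|\,d\mu\lesssim\operatorname{Osc}_{\mathcal C_0}(x,C_1R).$$
*The constants, including $C_1$, do not depend on $\mathcal C$.*

*Proof.* For $W\in\mathcal C_0$ let $Y_W=\{y:W(y)=W\}$ and
$$\psi_W=\Big(1-\frac{\operatorname{dist}(\cdot,Y_W)}{\kappa\ell_W}\Big)_+,$$
where $\kappa>0$ is small. On $Y\setminus E$ we have $\sum\psi_W\ge1$, and we set $U=\sum b_W\psi_W/\sum\psi_W$ there.

By (W2), if $\psi_W$ is nonzero somewhere in $Y\cap B(y,\kappa\delta(y))$, then $W$ is equal or adjacent to $W(y)$. Hence $U$ is $Cg_{W(y)}$-Lipschitz on that ball. The definition of a datum shows that the $g_W$ are bounded, and that $|U(y)-u(x)|/d(x,y)$ is bounded for $x\in E$ and $y\in Y\setminus E$. So $U$ is Lipschitz on $Y$.

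If $x$ is a density point of $E$ in $Y$, regularity gives $\delta(y)=o(d(x,y))$ as $y\to x$ in $Y$. Therefore $\operatorname{Lip}U=\operatorname{Lip}u$ almost everywhere on $E$.

On $(Y\setminus E)\cap B(x,R)$ we have, for every $a\in\mathbb R$,
$$(\operatorname{Lip}U)^p\lesssim\sum_Wg_W^p\,\mathbf 1_{B(x_W,C\ell_W)},\qquad|U-a|\le\sum_W|b_W-a|\,\mathbf 1_{B(x_W,C\ell_W)}.$$
Both sums run over $\mathcal C_0(x,C_1R)$. Integrating proves the lemma. ∎

Set
$$\lambda_1=\max(2\Lambda,\,7\lambda_0C_1),\qquad\lambda_2=2\Lambda(\lambda_1+1).$$
We will choose two small powers of two, first $\rho$ and then $\eta$. Until each is fixed, unmarked constants do not depend on it.

### 5.2. The family $\mathcal C$

Let $\mathcal C_1$ consist of the cells with $x_W\in\Lambda B$ and $\eta r/\Lambda\le\ell_W\le\Lambda r$ for some $\eta$-bad ball $B=B(x,r)$. It is Carleson by Lemma 2.4.

Next we give every cell some *children*. Let $W$ be at $B=B(x,r)$, and apply (W3) with $s=\rho r$. Choose $y$ uniformly among the $\approx\rho^{-k}$ points of $\mathcal N_s\cap4B$. The first net point on $\gamma_y$ takes any given value with probability $\lesssim\rho^k\log(1/\rho)$. For small $\rho$ it therefore takes at least
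$$m=\lceil\rho^{1/2-k}\rceil$$
distinct values $y_1,\dots,y_m$.

For each $i$, fix a route from (W3) whose first net point is $y_i$. The cell $W_i$ just before $y_i$ is at $B(y_i,\rho r)$, and we call it a child of $W$. The cells preceding $y_i$ form a path from $W$ to $W_i$, and we call them *connecting cells* of $W$. We do this for each of the boundedly many $B$ at which $W$ is.

Children have size $\approx\rho\ell_W$. For small $\rho$, their sizes are at most $\ell_W/2$ and
$$\sum_{W'\text{ child of }W}\ell_{W'}^k\le C\rho^{1/2}\ell_W^k\le\tfrac12\ell_W^k.\tag{6}$$

Let $\mathcal C'$ consist of $\mathcal C_0\cup\mathcal C_1$ and all descendants of its members. Let $\mathcal C$ consist of $\mathcal C'$ and the connecting cells of all members of $\mathcal C'$.

We check that $\mathcal C$ is Carleson. Given $W\in\mathcal C'(x,R)$, follow a line of descent from $\mathcal C_0\cup\mathcal C_1$ to $W$. Let $W^*$ be the first cell on it of size at most $R$. Then $x_{W^*}\in B(x,CR)$, and either $W^*\in\mathcal C_0\cup\mathcal C_1$ or $\ell_{W^*}\gtrsim\rho R$. So the sum of $\ell_{W^*}^k$ over all possible $W^*$ is $\lesssim_{\rho,\eta}R^k$. By (6), $W^*$ and its descendants contribute at most $2\ell_{W^*}^k$. Thus $\mathcal C'$ is Carleson.

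Each cell has $\lesssim_\rho1$ connecting cells, all nearby and of size $\approx_\rho$ its own. So $\mathcal C$ is Carleson too.

### 5.3. Proof of Proposition 5.1

Fix a datum and $\alpha>0$, and add $\alpha\,\mu(E\cap B(x,R))$ to $\mathcal E(x,R)$. All the estimates in §5.1 remain valid.

Let $K_1$ be the best constant in (3) with $\lambda=\lambda_1$, over all net balls. Let $K_2$ be the best constant in (4) with $\lambda=\lambda_2$, over all $W\in\mathcal C'$. Both are finite because $\alpha>0$. We bound them independently of $\alpha$ and of the datum.

**Step 1: cells.** Let $W\in\mathcal C'$ be at $B=B(x,r)$. Let $W_i$ be the corresponding children, and put $B_i=B(y_i,\rho r)$. Then
$$|b_W-u_B|\le\frac1m\sum_{i=1}^m\big(|b_W-b_{W_i}|+|u_{B_i}-u_B|+|b_{W_i}-u_{B_i}|\big).$$
Summing along the connecting cells gives $|b_W-b_{W_i}|\lesssim_\rho r\,\Phi_\Lambda(B)$. By (5), $|u_{B_i}-u_B|\lesssim_\rho K_1r\,\Phi_{\lambda_2}(B)$. For $\rho\le1/\lambda_2$, Hölder's inequality and (2) give
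$$\frac1m\sum_i|b_{W_i}-u_{B_i}|\le K_2\rho r\Big(\frac1m\sum_i\Phi_{\lambda_2}(B_i)^p\Big)^{1/p}\lesssim K_2\,\rho^{1-\frac1{2p}}\,r\,\Phi_{\lambda_2}(B).$$
Hence $K_2\le C_\rho(1+K_1)+C\rho^{1/2}K_2$. Fix $\rho$ small enough for this last term to be absorbed, and for §5.2. Then
$$K_2\lesssim1+K_1,\tag{7}$$
with a constant independent of $\eta$.

In the next two steps $B=B(x,r)$ is a net ball, $s=\eta r$, and $B_y=B(y,s)$. The balls $B_y$ with $y\in\mathcal N_s\cap4B$ cover $E\cap3B$. We take $\eta$ small enough for each use of (2).

**Step 2: bad balls.** Let $B$ be $\eta$-bad, and take a cell $W$ at $B$. All cells on the routes $\gamma_y$ of (W3) belong to $\mathcal C_1\subset\mathcal C'$. Give a net point $y'$ the value $u_{B_{y'}}$, and add up the differences along $\gamma_y$.

The steps between cells contribute at most $C_\eta r\,\Phi_\Lambda(B)$. Each net point takes part in at most two steps, which are controlled by (4). Taking expectations,
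$$|b_W-u_{B_y}|\le C_\eta r\,\Phi_\Lambda(B)+2K_2s\sum_{y'\in\mathcal N_s\cap\Lambda B}\mathbb P(y'\in\gamma_y)\,\Phi_{\lambda_2}(B_{y'}).$$
Also $\int_{E\cap B_y}|u-u_{B_y}|\,d\mu\le2K_1s^{k+1}\Phi_{\lambda_1}(B_y)$. Sum over $y$ and use (W3), (2) and (7):
$$\int_{E\cap3B}|u-b_W|\,d\mu\le\big(C_\eta+C\eta\log(1/\eta)(1+K_1)\big)\,r^{k+1}\Phi_{\lambda_1}(B).\tag{8}$$

**Step 3: good balls.** Let $B$ be $\eta$-good, with associated set $G$, and assume $\eta\le1/(7\lambda_0)$. Extend the function $U$ of Lemma 5.3 to a Lipschitz function on $X$. Since $G\cap7\lambda_0B\subset Y$, we have $\operatorname{Lip}(U|_G)\le\operatorname{Lip}(U|_Y)$ on that set.

Apply the Poincaré inequality of $G$ in a ball of radius $6r$ centred in $G\cap B$. With Lemma 5.3, this gives $a\in\mathbb R$ such that
$$\int_{G\cap5B}|U-a|\,d\mu\lesssim r^{k+1}\Phi_{\lambda_1}(B).$$

For $y\in\mathcal N_s\cap4B$, the set $G\cap2B_y\subset Y\cap5B$ has measure $\approx s^k$. With $a_y=u_{B(y,2C_1s)}$, it follows that
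$$\int_{E\cap B_y}|u-a|\,d\mu\lesssim\int_{Y\cap2B_y}|U-a_y|\,d\mu+\int_{G\cap2B_y}|U-a|\,d\mu.$$
By Lemma 5.3, the first term on the right is $\lesssim\operatorname{Osc}_{\mathcal C_0}(y,2C_1s)$. The Carleson norm of $\mathcal C_0$ does not depend on $\eta$. So Lemma 5.2 and (7) bound this term by $C(1+K_1)s^{k+1}\Phi_{\lambda_3}(B_y)$, with $C$ and $\lambda_3$ independent of $\eta$. Sum over $y$, using (2) and the bounded overlap of the balls $2B_y$:
$$\int_{E\cap3B}|u-a|\,d\mu\le\big(C+C\eta(1+K_1)\big)\,r^{k+1}\Phi_{\lambda_1}(B).\tag{9}$$

**Step 4: absorption.** By (8) and (9),
$$K_1\le C_\eta+C\eta\log(1/\eta)(1+K_1).$$
Fix $\eta$ small. Then $K_1\lesssim1$, and $K_2\lesssim1$ by (7).

Finally, let $W'$ be a connecting cell arising from a pair $(W,B)$ with $W\in\mathcal C'$, and let $W'$ be at $B'$. Then
$$|b_{W'}-u_{B'}|\le|b_{W'}-b_W|+|b_W-u_B|+|u_B-u_{B'}|.$$
The three terms are controlled by the connecting path, by $K_2$, and by (5), respectively. So (4) holds for all cells of $\mathcal C$, with larger fixed $K$ and $\lambda$. Apply Lemma 5.2 to $\mathcal D=\mathcal C$ and let $\alpha\to0$. ∎

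## 6. Realizing the cells

Use the Whitney cell system in setting (a), and the net-ball system in setting (b).

**Lemma 6.1.** *Let $\tau$ be a sufficiently small power of two. To each cell $W$ one can assign $\lesssim_\tau1$ compact sets in $\widetilde X$, its* tiles, *with nonempty union $S_W$, so that:*

* **(T1)** *$\delta(z)\approx d(z,x_W)\approx\ell_W$ for $z\in S_W$, and $\mu(S_W)\lesssim\tau^{k-1}\ell_W^k$. These constants do not depend on $\tau$.*
* **(T2)** *Each tile of $W$ is regular, supports a $p$-PI, and has diameter $\approx\ell_W$, with constants depending on $\tau$.*
* **(T3)** *The intersection graph of the tiles of $W$ is connected. If $W\sim W'$, then $S_W\cap S_{W'}\ne\emptyset$.*
* **(T4)** *Let $P$ be a tile of $W$ and $P'$ any tile. If they are disjoint, then $\operatorname{dist}(P,P')\gtrsim_\tau\ell_W$. If they intersect, then every ball $B(z,t)$ with $t\le\ell_W$ that meets both satisfies $\mu(P\cap P'\cap B(z,C_\tau t))\gtrsim_\tau t^k$.*

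*In setting (a), each tile is a union of $k$-dimensional cubes of side $\tau\ell_W$. In setting (b), each tile belongs to $\mathcal L$.*

*Proof in setting (a).* Let $\Sigma_h$ be the set of points with at least $n-k$ coordinates in $h\mathbb Z$. Divide $W$ into $4^n$ equal cubes and put $h=\tau\ell_W$. For each edge $e$ of one of these cubes, form the box $R_e=e+[-h,h]^n$ and the tile $P=R_e\cap\Sigma_h$.

A tile consists of $\approx1/\tau$ grid faces of dimension $k$, which gives (T1). Two adjacent cells share a vertex of their subdivisions, since their sides differ by a factor at most $4$. This gives (T3).

For (T2), only the Poincaré inequality needs an argument. Let $z\in P$ and $t<h/4$. Obtain $z'$ from $z$ by rounding to $h\mathbb Z$ every coordinate at distance less than $t$ from $h\mathbb Z$. Every $k$-face meeting $B(z,t)$ contains $z'$.

A $k$-face of $P$ through $z'$ is spanned by the coordinate directions $i$ with $z'_i\notin h\mathbb Z$, together with some signed coordinate directions pointing into $R_e$. Change the latter one at a time. This joins any two such faces by a chain of faces of $P$ through $z'$, in which consecutive faces share a $(k-1)$-face.

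The union of two consecutive faces is a bi-Lipschitz copy of a $k$-cube, so it supports a $1$-PI. Chaining gives the inequality in $B(z,t)$. Any two $k$-faces of $P$ are likewise joined through $(k-1)$-faces, which gives it for $t\ge h/4$.

For (T4), tiles at distance at most $c\ell_W$ belong to cells of comparable size, by (T1). So, up to similarity, there are only finitely many such pairs for each $\tau$. This settles the disjoint case.

Suppose that $P=R_e\cap\Sigma_h$ meets $P'=R_{e'}\cap\Sigma_{h'}$, with $h'\le h$, say. The dyadic segments $e,e'$ have lengths $\approx\ell_W$ and are at distance $\lesssim\tau\ell_W$. For small $\tau$ they must intersect, so $R_e\cap R_{e'}$ is a box with nonempty interior. Thus $P\cap P'=R_e\cap R_{e'}\cap\Sigma_h$ is a finite union of nondegenerate $k$-dimensional boxes. Moreover,
$$\operatorname{dist}(z,P\cap P')\lesssim_\tau\operatorname{dist}(z,P)+\operatorname{dist}(z,P').$$
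To see this, take faces of $P$ and $P'$ nearest to $z$. If they intersect, argue coordinate by coordinate. If not, they are at distance $\gtrsim_\tau\ell_W$. Property (T4) follows.

*Proof in setting (b).* Embed $X$ isometrically in a Banach space $Z$, and normalize $\operatorname{diam}L=1$. All direct sums carry the supremum norm.

Subdivide each edge of the cell graph into $1/\tau$ edges, and call the vertices of the new graph *nodes*. Place the node $W$ at $q_W=(x_W,\ell_W)\in Z\oplus\mathbb R$. Place the new nodes at equally spaced points $q_a$ of the segments $[q_W,q_{W'}]$. Let $h_a$ be $\tau$ times the last coordinate of $q_a$. Neighbouring nodes satisfy $h_a\approx h_b$ and $\|q_a-q_b\|\lesssim h_a$.

Colour the edges with boundedly many colours so that edges sharing a node have different colours. For each colour choose a patch of $L$, so that these patches are at mutual distance at least $2\sigma>0$. These patches and $\sigma$ can be chosen independently of $\tau$. Let $L_{ab}$ be the patch for the colour of the edge $ab$, and put
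$$\chi_{ab}=\big(1-\operatorname{dist}(\cdot,L_{ab})/\sigma\big)_+.$$

Let $H=\mathbb R\oplus C(L)$ and $\iota(z)=(1,d(z,\cdot))\in H$. Put $\widetilde X=Z\oplus\mathbb R\oplus\ell^\infty(\text{nodes};H)$. Let $\xi_a(z)\in\widetilde X$ have component $q_a$ in $Z\oplus\mathbb R$, coordinate $h_a\iota(z)$ at the node $a$, and all other coordinates zero. Define
$$f_a(z)=\xi_a(z)+\tfrac12\sum_{b\sim a}\chi_{ab}(z)\big(\xi_b(z)-\xi_a(z)\big),\qquad z\in L.$$
At most one term of the sum is nonzero. The tiles of $W$ are the sets $f_a(L)$, where $a$ lies on a subdivided edge issuing from $W$, endpoints included.

The map $f_a$ is $Ch_a$-Lipschitz. Its coordinate at $a$ is $h_a\vartheta(z)\iota(z)$ with $\frac12\le\vartheta\le1$. Comparing both components in $H$ gives $\|f_a(z)-f_a(z')\|\ge h_ad(z,z')/4$. So $f_a(L)$ is a uniformly bi-Lipschitz image of $L$ rescaled by $h_a$. This gives (T2). The $\mathbb R$-component of $f_a$ is $\approx\ell_W$, and $W$ has $\lesssim1/\tau$ tiles. This gives (T1). If $a\sim b$, then $f_a=f_b$ on $L_{ab}$, which gives (T3).

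If $a\ne b$ are not neighbours, the coordinate at $a$ shows that $\operatorname{dist}(f_a(L),f_b(L))\ge h_a/2$. If $a\sim b$, the first component of that coordinate gives
$$\|f_a(z)-f_b(z')\|\ge\tfrac12h_a\big(1-\chi_{ab}(z')\big)\gtrsim h_a\operatorname{dist}(z',L_{ab}).$$
So a ball of radius $t$ meeting both tiles is within $Ct$ of their common subset $f_b(L_{ab})$. That subset is regular and has diameter $\approx h_a$. This proves (T4). ∎

## 7. Proofs of Theorem B and the corollaries

*Proof of Theorem B.* First apply Theorem A with $\varepsilon/2$. It then suffices to prove Theorem B for the resulting set, again with $\varepsilon/2$. So we may assume that $E\in\mathrm{BP}(\mathcal F)$.

Take $\mathcal C$ from Proposition 5.1 and the tiles from Lemma 6.1, and put
$$F=E\cup\bigcup_{W\in\mathcal C}S_W.$$
By (T1) and (W1), the sets $S_W$ have bounded overlap and are locally finite off $E$. So $F$ is closed. Also $\operatorname{diam}F\lesssim\operatorname{diam}E$.

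If $x\in E$ and $S_W$ meets $B(x,R)$ for some $W\in\mathcal C$, then $W\in\mathcal C(x,CR)$. Therefore
$$\mu((F\setminus E)\cap B(x,R))\lesssim\tau^{k-1}R^k.\tag{10}$$
The family $\mathcal C$ does not depend on $\tau$. So for $k>1$ we can choose $\tau$ to make (1) hold. Fix $\tau$; constants may now depend on it.

*Regularity and big pieces.* Let $z\in F$ and $t\le2\operatorname{diam}F$. If $t\le\delta(z)/2$, then $B(z,t)$ meets boundedly many tiles. Otherwise it lies in a ball of radius $\approx t$ centred on $E$, where (10) applies. This gives upper regularity.

If $t\le4\delta(z)$, a tile through $z$ provides a subset of $F\cap B(z,t)$ of measure $\gtrsim t^k$ lying in one member of $\mathcal L$. Otherwise $B(z,t)$ contains a ball of radius $t/2$ centred on $E\in\mathrm{BP}(\mathcal F)$. Hence $F$ is regular and $F\in\mathrm{BP}(\mathcal F\cup\mathcal L)$.

*The Poincaré inequality.* Let $f:F\to\mathbb R$ be Lipschitz. Let $u=f|_E$, and let $b_W$ be the mean of $f$ on $S_W$. By (T1), this is a datum. Put
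$$e_W=\Big(\ell_W^{-k}\int_{S_W}(\operatorname{Lip}f)^p\,d\mu\Big)^{1/p}.$$
By (T4), intersecting tiles share a fixed proportion of their measure. So (T2) and (T3) give, for $W\in\mathcal C$ and for adjacent $W,W'\in\mathcal C$ respectively,
$$\int_{S_W}|f-b_W|\,d\mu\lesssim\ell_W^{k+1}e_W,\qquad|b_W-b_{W'}|\lesssim\ell_W(e_W+e_{W'}).$$
By bounded overlap, for $x\in E$,
$$\mathcal E(x,R)+\sum_{W\in\mathcal C(x,R)}\ell_W^ke_W^p\lesssim\int_{F\cap B(x,CR)}(\operatorname{Lip}f)^p\,d\mu.$$
Proposition 5.1, Hölder's inequality and the Carleson condition now yield
$$\begin{aligned}\int_{F\cap B(x,R)}|f-u_{B(x,CR)}|\,d\mu&\lesssim\operatorname{Osc}_{\mathcal C}(x,CR)+R\sum_{W\in\mathcal C(x,CR)}\ell_W^ke_W\\&\lesssim R^{k+1}\Big(R^{-k}\int_{F\cap B(x,C'R)}(\operatorname{Lip}f)^p\,d\mu\Big)^{1/p}.\end{aligned}$$
It suffices to consider radii at most $2\operatorname{diam}F$. So this proves the inequality for balls centred on $E$, and hence for all balls $B(z,t)$ with $z\in F$ and $t\ge c\,\delta(z)$, for any fixed $c>0$.

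Finally let $t<c\,\delta(z)$ with $c$ small, and let $P\subset F$ be a tile containing $z$. The set $F\cap B(z,t)$ is covered by boundedly many tiles $P'\subset F$ that meet $B(z,t)$. By (T4), each of them shares with $P$ a subset of $B(z,Ct)$ of measure $\gtrsim t^k$. Apply the Poincaré inequalities of $P$ and $P'$ at scale $Ct$, and compare the means on this common subset. Summing over $P'$ gives the inequality in $B(z,t)$. ∎

*Proof of Corollary C.* By [DS, AS], $E\in\mathrm{BP}^2(\mathrm{LG})$. Lipschitz graphs support a $1$-PI, and $k$-planes are Lipschitz graphs. Apply Theorem B in setting (a). ∎

*Proof of Corollary D.* Necessity is immediate. Conversely, let $\varphi:A\to E$ be one of the given bi-Lipschitz maps, where $A\subset M$ and $M$ is a complete regular space supporting a $p$-PI.

Embed $E$ and $M$ isometrically in $\ell^\infty$. Extend $\varphi$ and $\varphi^{-1}$ coordinatewise to Lipschitz maps $\tilde\varphi,\psi:\ell^\infty\to\ell^\infty$. The map
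$$\Psi(z)=\big(\tilde\varphi(z),\ z-\psi(\tilde\varphi(z))\big)$$
is Lipschitz and has the Lipschitz left inverse $(v,w)\mapsto w+\psi(v)$. So it is bi-Lipschitz. On $A$ it equals $(\varphi,0)$.

Thus $E\times\{0\}\subset\ell^\infty\oplus\ell^\infty$ has big pieces of the sets $\Psi(M)$. These are uniformly regular and support a $p$-PI with uniform constants. Apply Theorem B in setting (b).

If $E$ is UR, that is, if it has big pieces of Lipschitz images of subsets of $\mathbb R^k$, then it has big pieces of bi-Lipschitz images of such subsets [Sc, Corollary 1.2]. Take $M=\mathbb R^k$, $L=[0,1]^k$ and $p=1$. Conclusion 2 of Theorem B then shows that $F$ is UR. ∎
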